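\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\rdss}{\mathbb{CAP}}
\newcommand{\indx}{\mathrm{INDEX}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\sloppy
\title{The Logarithmic Gap Between Storage Capacity and Index Coding Is Necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The storage capacity of a graph on $n$ vertices and the optimal length of an index code for it add up to $n$, apart from an error term of order at most $\log n$. In this paper we show that this order cannot be lowered: for all large $n$ there is a directed graph whose binary error term is $\Omega(\log n)$. The largest error known before had order $\log\log n$, and was obtained in the more general model of broadcast networks.

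We also refine the upper bound, replacing the size of the storage code by the number of cosets of its kernel, and prove that the refined bound has the best possible leading constant for directed graphs. For broadcast networks, the leading constant of the original bound is shown to be the best possible as well.
\end{abstract}

\section{Introduction}

A code for distributed storage is locally repairable if the content of a failed server can be rebuilt from a few other servers \cite{gopalan}. Mazumdar \cite{mazumdar} tied this requirement to the topology of the system. The servers are the vertices of a directed graph $G$, each holds a $q$-ary symbol, and each symbol must be a function of the symbols held by the neighbors. The largest dimension of such a code is the {\em storage capacity} $\rdss_q(G)$. It also appears as the guessing number of Riis \cite{riis}.

The same graph defines an {\em index coding} problem \cite{birk,baryossef}, in which one broadcast must let every vertex learn its own symbol from those of its neighbors. Let $\indx_q(G)$ be the shortest possible broadcast. The duality theorem of \cite{mazumdar}, which builds on the work of Alon, Hassidim, Lubetzky, Stav and Weinstein \cite{alon}, gives, up to rounding,
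\begin{align}
0&\le \indx_q(G)-\big(n-\rdss_q(G)\big)\nonumber\\
&\le \log_q\big(1+\rdss_q(G)\ln q\big). \label{eq:old}
\end{align}
We call the middle expression the {\em gap}. It vanishes if only linear codes are allowed \cite{mazumdar,shanmugam}, and it is negligible over large alphabets \cite{gadouleau,arbab}. Over the binary alphabet, \eqref{eq:old} permits a gap of about $\log_2 n$.

Much less was known from below. The pentagon has a positive gap. Using Kneser graphs, \cite{alon} obtains a gap of order $\log\log n$ for {\em broadcast networks}, where many receivers may want the same message. We know of no earlier unbounded lower bound for graphs. The logarithm in \eqref{eq:old} comes from a random covering, and a loss of this kind can be an artifact: Kuang and Wang \cite{kuang} recently removed it from the problem of covering the ternary cube by binary subcubes.

Here we show that it is not an artifact. The largest binary gap of a directed graph on $n$ vertices is $\Theta(\log n)$. We further identify a parameter of the storage code, never larger than its size, that controls the gap, and in terms of this parameter we determine the worst case up to a factor $1+o(1)$.

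\subsection{Results and organization}

\begin{itemize}
\item {\em The duality and its tightness:} After the definitions of Section~\ref{sec:model}, we state the refined upper bound (Thm.~\ref{thm:upper}) and the lower bounds (Thms.~\ref{thm:n} and \ref{thm:sharp}) in Section~\ref{sec:index}. The lower bounds are reduced there to two lemmas.

\item {\em A network whose best codes have holes:} In Section~\ref{sec:construction} we construct a small broadcast network and describe all of its large storage codes. The optimal ones miss many thin hyperplanes.

\item {\em Converse bound:} In Section~\ref{sec:converse} we show that a short index code for many copies of this network cannot exist. We start from a random input and move it out of the classes that contain it, through their holes. This is in the spirit of the recoloring method for hypergraphs \cite{beck,rs}, and of the argument of Bukh and Chao \cite{bukh} for empty boxes, which also localizes first and then removes the few remaining obstacles coordinate by coordinate.

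\item {\em From networks to graphs:} In Section~\ref{sec:reduction} we turn any binary broadcast network into a directed graph of polynomial size, losing at most one bit of the gap. The basic piece is the butterfly of \cite{ahlswede}. A different reduction was used in \cite{maleki} to separate linear from nonlinear capacity.
\end{itemize}

\section{Recoverable storage systems and broadcast networks}\label{sec:model}

A {\em broadcast network} $H$ has $n$ messages and a list of receivers $(i,J)$, with $i\in\{1,\dots,n\}$ and $J\subseteq\{1,\dots,n\}\setminus\{i\}$. This receiver wants message $i$ and knows the messages in $J$. A directed graph $G$ is the special case with the $n$ receivers $(i,N(i))$, where $N(i)$ is the set of out-neighbors of $i$. Two words of $\ff_q^n$ are {\em confusable} at $(i,J)$ if they differ at $i$ and agree on $J$.

\begin{definition}
A {\em recoverable distributed storage system (RDSS) code} for $H$ is a nonempty set $\cC\subseteq\ff_q^n$ in which no two words are confusable at any receiver. Equivalently, $x_i$ is a function of $x_J$ on $\cC$, for each receiver $(i,J)$. We put $\dim\cC=\log_q|\cC|$, and $\rdss_q(H)$ is the largest such dimension.
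\end{definition}

\begin{definition}
An {\em index code} of length $\ell$ for $H$ is a map $\ff_q^n\to\ff_q^\ell$ such that each receiver $(i,J)$ can decode $x_i$ from $x_J$ and the image of $x$. The least such $\ell$ is $\indx_q(H)$.
\end{definition}

Thus an index code of length $\ell$ exists exactly when $\ff_q^n$ can be covered by at most $q^\ell$ RDSS codes. Confusability depends only on the difference of two words, so translates of RDSS codes are RDSS codes.

The {\em kernel} of a code $\cC$ is the additive group $K(\cC)=\{v:\cC+v=\cC\}$. The code is a union of
$$
\nu(\cC)=|\cC|/|K(\cC)|
$$
cosets of its kernel. In particular $\nu(\cC)=1$ for a linear code.

\section{Relation with index coding}\label{sec:index}

We begin with the upper bound. It is a simple refinement of \eqref{eq:old}, and contains the exact duality for linear codes as the case $\nu(\cC)=1$.

\begin{theorem}\label{thm:upper}
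For every graph or broadcast network $H$ with $n$ messages, and every $q$-ary RDSS code $\cC$ for it,
$$
\indx_q(H)\le\Big\lceil n-\dim\cC+\log_q\big(1+\ln\nu(\cC)\big)\Big\rceil .
$$
\end{theorem}
\begin{IEEEproof}
We use the theorem of Lov\'asz \cite{lovasz}: if sets of size at most $\nu$ admit a fractional cover of total weight $\tau^*$, then at most $(1+\ln\nu)\tau^*$ of them form a cover. In the group $\ff_q^n/K(\cC)$ the image of $\cC$ has $\nu=\nu(\cC)$ elements. Giving weight $1/\nu$ to its translate by each group element is a fractional cover of weight $q^n/|\cC|$. Hence at most $(1+\ln\nu)q^n/|\cC|$ translates of $\cC$ cover $\ff_q^n$.
\end{IEEEproof}

Our main results are the following two converses.

\begin{theorem}\label{thm:n}
There is a constant $c>0$ such that, for every large $n$, some directed graph $G$ on $n$ vertices satisfies
$$
\indx_2(G)\ge n-\rdss_2(G)+c\log_2 n .
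$$
Consequently the largest binary gap on $n$ vertices is $\Theta(\log n)$. One may take $c=10^{-4}$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $\eta>0$. Each of the following holds for a family of instances on which the left side is unbounded.
\begin{enumerate}
\item There are directed graphs $G$ and RDSS codes $\cC$ with
\begin{multline*}
\indx_2(G)-n+\dim\cC\\
\ge(1-\eta)\log_2\big(1+\ln\nu(\cC)\big).
\end{multline*}
\item There are broadcast networks $H$ with
\begin{multline*}
\indx_2(H)-n+\rdss_2(H)\\
\ge(1-\eta)\log_2\big(1+\rdss_2(H)\ln2\big).
\end{multline*}
\end{enumerate}
\end{theorem}

\begin{remark}
It is shown in \cite{alon} that $n-\rdss_2(G)$ is the limiting broadcast length per copy for many disjoint copies of $G$. So the largest saving per copy from coding disjoint copies together is $\Theta(\log n)$. Also, $\lceil(2^n/|\cC|)\ln100\rceil$ suitably chosen translates of $\cC$ cover $99\%$ of all inputs, as a random choice shows. Up to $O(1)$ bits, the whole gap is therefore the cost of serving the last one percent.
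\end{remark}

\begin{remark}
Our lower bounds concern $q=2$, and our graphs are directed. We do not settle larger alphabets or undirected graphs. We have not optimized $c$, and we do not know whether it can be taken to be $1-o(1)$. The leading constant is determined only in terms of the parameters of Thm.~\ref{thm:sharp}.
\end{remark}

\subsection{The proof of tightness}

Both converses follow from two lemmas. From here on, all messages are binary.

\begin{lemma}\label{lem:network}
Fix an integer $R\ge3$ and put $k=R(216R+97)$. For every sufficiently large power of two $\kappa$ there is a broadcast network $H$ with $n\le\kappa^{R+1+k}$ messages, each wanted by some receiver, and at most $\kappa^{R+1+2k}$ receivers, such that
\begin{gather*}
1+\rdss_2(H)\ln2\le\kappa^{R+2},\\
\indx_2(H)\ge n-\rdss_2(H)+(R-2)\log_2\kappa .
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:reduction}
Let $H$ have $n$ messages, each wanted by some receiver, and $\rho$ receivers. Put $T=n+\lceil\log_2\rho\rceil$ and $L=\rho T$. There is a directed graph $G$ on $n+2L$ vertices such that:
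\begin{enumerate}
\item every RDSS code $\cC$ for $H$ gives an RDSS code $\cC'$ for $G$ with $\dim\cC'=\dim\cC+L$ and $\nu(\cC')\le|\cC|$;
\item $\indx_2(G)\ge\indx_2(H)+L-1$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}[Proof of Thms.~\ref{thm:n} and \ref{thm:sharp}]
Apply Lemma~\ref{lem:reduction} to the network of Lemma~\ref{lem:network} and a largest RDSS code $\cC$ for it. The resulting graph, with $n'$ vertices, satisfies
\begin{equation}\label{eq:graphgap}
\indx_2(G)-n'+\dim\cC'\ge(R-2)\log_2\kappa-1,
\end{equation}
and $1+\ln\nu(\cC')\le\kappa^{R+2}$. Choosing $R$ with $(R-2)/(R+2)>1-\eta$ and letting $\kappa$ grow proves both parts of Thm.~\ref{thm:sharp}.

For Thm.~\ref{thm:n} take $R=3$. Then $k=2235$ and $n'\le5\kappa^{6713}\le\kappa^{7000}$. Given a large $n$, let $\kappa$ be the largest power of two not exceeding $n^{1/7000}$, and add isolated vertices until there are $n$ vertices. An isolated vertex raises $\indx_2$ by one and leaves $\rdss_2$ unchanged, so it preserves the gap. By \eqref{eq:graphgap} the gap is at least $(\log_2n)/7000-2$.
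\end{IEEEproof}

\section{Construction of the network}\label{sec:construction}

The network of Lemma~\ref{lem:network} will be a disjoint union of copies of a network $H_0$, which we now construct. In this section and the next, $R$ is fixed, $\kappa$ is large in terms of $R$, and
$$
b=\kappa^R,\qquad \epsilon=1/b,\qquad d=27R+12,\qquad p=b^d .
$$
Let $Y=\ff_b\times\ff_b^d$. For each of the $p$ {\em indices} $i\in\ff_b^d$ define
$$
\lambda_i(y_0,y_1)=y_0+\langle i,y_1\rangle .
$$
If $y$ is uniform in $Y$, the values $\lambda_i(y)$ are uniform in $\ff_b$ and pairwise independent.

Let $B_0$ be an $\ff_2$-vector space of size $p^7$. We need five points of $B_0$ for each index. A random choice works, as for random Cayley expanders \cite{roichman}, and the verification is in the appendix.

\begin{lemma}\label{lem:points}
There is a family $U$ of $5p$ points $c_{i,1},c_{i,2},a_{i,1},a_{i,2},a_{i,3}\in B_0$, $i\in\ff_b^d$, such that:
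\begin{enumerate}
\item no two, four or six members of $U$ sum to zero;
\item for all $h\in\{1,2\}$, $l\in\{1,2,3\}$ and every nontrivial character $\psi$ of $B_0$,
$\big|\sum_i\psi(c_{i,h}+a_{i,l})\big|\le p^{2/3}$.
\end{enumerate}
\end{lemma}

View $X=B_0\times Y$ as an $\ff_2$-vector space, and note that $|X|=b^{8d+1}=\kappa^k$. Let $S$ consist of all $(u,y)\in X$ that satisfy one of the following, for some choice of the subscripts:
\begin{enumerate}
\item[(S1)] $u\notin U+U$;
\item[(S2)] $u=c_{i,h}+a_{i,l}$ and $\lambda_i(y)=0$;
\item[(S3)] $u=a_{i,l}+a_{i,l'}$ with $l\ne l'$, and $\lambda_i(y)\neq0$.
\end{enumerate}
Since $0\in U+U$ and the points of $U$ are distinct, $0\notin S$.

The network $H_0$ has one message for each nonzero linear form $\mu:X\to\ff_2$, so it has $n_0=|X|-1$ messages. Its receivers are of two kinds.
\begin{itemize}
\item For distinct nonzero forms $\mu,\mu'$, a receiver wants $\mu+\mu'$ and knows $\mu$ and $\mu'$.
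\item For each $x\in S$, a receiver wants one fixed form $\mu$ with $\mu(x)=1$, and knows all nonzero forms vanishing at $x$.
\end{itemize}
There are at most $|X|^2$ receivers, and every message is wanted. We identify $x\in X$ with the word $(\mu(x))_\mu$, so that $X$ is a simplex code in $\ff_2^{n_0}$. Choosing a complementary subspace, we write
$$
\ff_2^{n_0}=B\times Y,\qquad B\supseteq B_0 .
$$
The {\em fiber} of a set $A\subseteq B\times Y$ over $u\in B$ is $\{y:(u,y)\in A\}$.

\subsection{The RDSS codes of $H_0$}

\begin{definition}
A {\em standard set} $A\subseteq B\times Y$ is specified by a {\em position} $z\in B$ and one {\em block} for each index $i$. The block has two {\em cores}, $z+c_{i,1}$ and $z+c_{i,2}$, a set $P_i\subseteq\ff_b$, and some {\em anchors}. It is of one of two types.
\begin{itemize}
\item In a {\em regular} block, $|P_i|=1$ and all three points $z+a_{i,l}$ are anchors.
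\item In an {\em irregular} block, $P_i$ is arbitrary and exactly one of the points $z+a_{i,l}$ is an anchor.
\end{itemize}
The fiber of $A$ is $\lambda_i^{-1}(P_i)$ over each anchor of the block, and $Y\setminus\lambda_i^{-1}(P_i)$ over each core. All other fibers are empty. We call $\lambda_i^{-1}(P_i)$ the {\em hole} of these cores, and put $\pi_i=|P_i|/b$.
\end{definition}

A regular block has $(2+\epsilon)|Y|$ points and an irregular one has $(2-\pi_i)|Y|$. So three anchors more than pay for two holes, and this is what forces optimal codes to have holes.

\begin{lemma}\label{lem:structure}
Every RDSS code for $H_0$ is contained in a standard set or has at most $4|Y|$ words. Standard sets are RDSS codes. Hence the largest RDSS code has size $\alpha=p(2+\epsilon)|Y|$.
\end{lemma}
\begin{IEEEproof}
We first use a Plotkin-type argument to confine a code to one coset of $X$. Let $\xi\neq0$ be a difference of two codewords, and set $\xi_0=0$. By the receivers of the first kind, $\{\mu:\xi_\mu=0\}$ is a subspace of the dual of $X$. It has codimension one if $\xi\in X$, and codimension at least two otherwise.

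Send each codeword $\zeta$ to the real unit vector $|X|^{-1/2}((-1)^{\zeta_\mu})_\mu$, where $\zeta_0=0$. Distinct codewords in one coset of $X$ become orthogonal. Codewords in different cosets have inner product at most $-1/2$. The sum of four vectors from different cosets would have negative squared length, so the code meets at most three cosets. If it meets at least two, Bessel's inequality allows at most four words in each. It then has at most $12\le4|Y|$ words.

We may therefore translate the code into $X$. Two words of $X$ are never confusable at a receiver of the first kind. They are confusable at the receiver of $x\in S$ exactly when their difference is $x$. So the RDSS codes in $X$ are the sets with no difference in $S$.

Let $\Pi$ be the projection of such a set to $B_0$, and fix $u_0\in\Pi$. By (S1) and Lemma~\ref{lem:points}, for every other $u\in\Pi$ the element $u+u_0$ is the sum of a unique pair $e(u)\subseteq U$. For distinct $u,u'\in\Pi\setminus\{u_0\}$, the element $u+u'$ is also the sum of a pair $e'$. The set $e(u)\triangle e(u')\triangle e'$ has zero sum and even size at most six, so it is empty. Hence $e(u)$ and $e(u')$ intersect.

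Pairwise intersecting pairs form a triangle or a star. In the first case $|\Pi|\le4$, and the code has at most $4|Y|$ words. In the second, $\Pi\subseteq z+U$, where $z$ is $u_0$ plus the center of the star.

In the latter case let $P_i$ be the set of values taken by $\lambda_i$ on the three fibers over the points $z+a_{i,l}$. By (S2), the fibers over $z+c_{i,1}$ and $z+c_{i,2}$ avoid $\lambda_i^{-1}(P_i)$. If two of the three fibers are nonempty, then $|P_i|=1$ by (S3), and we use a regular block. Otherwise we use an irregular one. This gives a standard set containing the code.

Conversely, distinct pairs of $U$ have distinct sums. So a difference of two points of a standard set can be of type (S2) or (S3) only if the points lie over a core and an anchor, or two anchors, of one block. The definition of the fibers rules this out, and type (S1) does not occur.
\end{IEEEproof}

\subsection{Two estimates}

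The density of a largest code is
$$
\delta=\frac{\alpha}{2^{n_0}}=\frac{p(2+\epsilon)}{|B|}\ge\frac{2p}{|B|}.
$$
For a standard set $A$ we define two functions of $x=(u,y)$. The first will bound the chance of entering $A$ when $y$ is changed:
$$
g_A(x)=\begin{cases}
1 & x\notin A,\ u \text{ is a core},\\
\pi_i & x\notin A,\ u \text{ is an anchor of block } i,\\
0 & \text{otherwise.}
\end{cases}
$$
The second marks points that can leave $A$ through a hole. We put $f_A(x)=1$ if $x\in A$ and $u$ is a core of a regular block, and $f_A(x)=0$ otherwise.

\begin{lemma}\label{lem:local}
If $A$ is standard, $x$ is uniform and $0\le\beta\le1/3$, then
\begin{align}
\E\big[\one_A(x)+\beta g_A(x)\big]&\le\delta(1+3\beta\epsilon),\label{eq:in}\\
\E\big[\one_A(x)-\tfrac{\epsilon}{3}f_A(x)\big]&\le\delta(1-\epsilon/6).\label{eq:out}
\end{align}
\end{lemma}
\begin{IEEEproof}
We bound the contribution of each of the $p$ blocks, multiplied by $|B|$. In \eqref{eq:in}, a regular block gives at most
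$$
2+\epsilon+5\beta\epsilon\le(2+\epsilon)(1+3\beta\epsilon),
$$
and an irregular block gives at most $2-\pi_i+3\beta\pi_i\le2$. In \eqref{eq:out}, a regular block gives
$$
2+\epsilon-\tfrac23\epsilon(1-\epsilon)\le(2+\epsilon)(1-\epsilon/6),
$$
since $\epsilon\le2/5$. An irregular block gives at most $2\le(2+\epsilon)(1-\epsilon/6)$.
\end{IEEEproof}

The hole of one standard set can be filled exactly by an anchor of another, if both have the same index. The next lemma says that this is rare, however the positions are chosen. Say that $u\in B$ is {\em paired} by $Z\subseteq B$ if
$$
u=z+c_{i,h}=z'+a_{i,l}
$$
for some $z,z'\in Z$ and some $i,h,l$.

\begin{lemma}\label{lem:paired}
A uniform point of $B$ is paired by $Z$ with probability at most $6p^{-1/3}\delta|Z|$.
\end{lemma}
\begin{IEEEproof}
We show that at most $12p^{2/3}|Z|$ points are paired. Each coset of $B_0$ can be treated separately, so assume $Z\subseteq B_0$. Fix $h,l$ and put $v_i=c_{i,h}+a_{i,l}$. By the usual expander mixing computation, the number of $(z,i)$ with $z,z+v_i\in Z$ is
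$$
\frac1{|B_0|}\sum_\psi\Big(\sum_{z\in Z}\psi(z)\Big)^2\sum_i\psi(v_i)
\le\frac{p|Z|^2}{|B_0|}+p^{2/3}|Z| .
$$
This bounds the number of points paired with these $h,l$, and so does $|B_0|$. Since
$$
\min\{|B_0|,\,p|Z|^2/|B_0|\}\le p^{1/2}|Z|,
$$
there are at most $2p^{2/3}|Z|$ such points. Sum over the six choices of $h,l$.
\end{IEEEproof}

\section{Index codes for disjoint copies}\label{sec:converse}

We now prove Lemma~\ref{lem:network}. Put
$$
s=6b\log_2b,\qquad t=Rs,\qquad\theta=\kappa^{R-2},
$$
and let $H$ consist of $t$ disjoint copies of $H_0$. A set is an RDSS code for $H$ exactly when its projection to each copy is an RDSS code for $H_0$. Thus $\rdss_2(H)=t\log_2\alpha$. Since $t\le\kappa^{R+1}$ and $\alpha\le|X|=\kappa^k$, all claims of the lemma hold except possibly the last.

Call a subset of $B\times Y$ {\em small} if it has at most $4|Y|$ points. A {\em box} is a product $A=A_1\times\dots\times A_t$ whose factors are standard or small, and a {\em standard box} has only standard factors. By Lemma~\ref{lem:structure}, every RDSS code for $H$ lies in a box. It therefore suffices to prove the following.

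\begin{lemma}\label{lem:cover}
No family of at most $\theta\delta^{-t}$ boxes covers $(B\times Y)^t$.
\end{lemma}

We fix such a family and find an uncovered point in the next three subsections.

\subsection{A random cell}

For each $j\le t$, choose uniform $u_j\in B$ and $y_j,y_j'\in Y$, and declare $j$ {\em active} with probability $1/3$. All choices are independent. Write $x_j=(u_j,y_j)$, $x_j'=(u_j,y_j')$ and $x=(x_1,\dots,x_t)$. Let $Q_j=\{x_j,x_j'\}$ if $j$ is active and $Q_j=\{x_j\}$ otherwise. We shall search inside $Q=\prod_jQ_j$.

A standard set $A_j$ meets $Q_j$ with probability at most
$$
\E\big[\one_{A_j}+\tfrac13g_{A_j}\big]\le\delta(1+\epsilon),
$$
by \eqref{eq:in}. A small set meets $Q_j$ with probability at most $8/|B|\le4\delta/p\le\delta$. Put $M=\theta(1+\epsilon)^t$. As $\epsilon t=6R\log_2b$, we have $M\le b^{9R+1}$, and so
$$
Mt\le b^{9R+3}=p^{1/3}/b .
$$

Let $Z_j$ be the set of positions of the standard $j$th factors of those boxes that meet $Q$ in every coordinate other than $j$. It is independent of $u_j$, and $\E|Z_j|\le M/\delta$. Let $\cG$ be the event that
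\begin{itemize}
\item no box with a small factor meets $Q$, and
\item for every $j$, the point $u_j$ is not paired by $Z_j$.
\end{itemize}
The union bound and Lemma~\ref{lem:paired} give
\begin{equation}\label{eq:good}
\Pr(\cG^c)\le\frac{4Mt}{p}+\frac{6Mt}{p^{1/3}}\le\frac{10}{b}.
\end{equation}

\subsection{Moving through the holes}

Split the coordinates into groups $I_1,\dots,I_R$ of size $s$. We define points $x^0=x,x^1,\dots,x^R$ of $Q$. For $1\le r\le R+1$, let $\cT_r$ be the set of standard boxes of the family that contain $x^{r-1}$.

Round $r\le R$ acts only on $I_r$. For $j\in I_r$, let $D_j$ be the set of pairs $(i,v)$ such that, in the $j$th factor of some box of $\cT_r$, the point $u_j$ is a core of a regular block $i$ with $P_i=\{v\}$. If $|\cT_r|>\kappa^{R-r}$, put $D_j=\emptyset$ instead. In both cases
\begin{equation}\label{eq:D}
\epsilon|D_j|\le\kappa^{-r}.
\end{equation}
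Coordinate $j$ is {\em moved} if it is active and $\lambda_i(y_j')=v$ for some $(i,v)\in D_j$. We obtain $x^r$ from $x^{r-1}$ by replacing $x_j$ with $x_j'$ in the moved coordinates of $I_r$.

Let $\cF_r$ be the event that $|\cT_{r'}|\le\kappa^{R-r'}$ for all $r'\le r$. The next lemma shows that a round creates few new obstacles and leaves few of the old ones.

\begin{lemma}\label{lem:round}
For every standard box $A$ of the family and $1\le r\le R$,
$$
\Pr\big(\{x^r\in A\}\cap\cG\cap\cF_r\big)\le e\,(3\epsilon t+1)\,\kappa^{-r}\delta^t .
$$
\end{lemma}
\begin{IEEEproof}
Let $O=\{j:x_j\notin A_j\}$, a set determined by $x$. For $j\in O$, say that $A$ is {\em entered} at $j$ if
\begin{itemize}
\item $j$ is moved and $x_j'\in A_j$, and
\item in case $u_j$ is an anchor of block $i$ of $A_j$, no pair of $D_j$ has first entry $i$.
\end{itemize}

Suppose that $\cG$ holds and $x^r\in A$. Then $O\subseteq I_1\cup\dots\cup I_r$, and we claim that $A$ is entered at every $j\in O$. The first condition is clear. If the second failed, $A$ would have an anchor at $u_j$, and the box responsible for the pair in $D_j$ would have a core of the same index there. Both boxes meet $Q$, so $u_j$ would be paired by $Z_j$, contrary to $\cG$.

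Now let $j\in O\cap I_{r'}$, and condition on $x$ and on the rounds before $r'$. This fixes $D_j$, and the coordinates of $I_{r'}$ then behave independently. We have
\begin{equation}\label{eq:enter}
\Pr(A\text{ is entered at }j)\le\kappa^{-r'}g_{A_j}(x_j).
\end{equation}
Indeed, if $u_j$ is a core of $A_j$, the left side is at most the probability of a move, which is at most $\epsilon|D_j|$. If $u_j$ is an anchor of block $i$, the second condition and the pairwise independence of the forms $\lambda$ bound it by $\epsilon|D_j|\pi_i$. Otherwise it is zero. So \eqref{eq:enter} follows from \eqref{eq:D}.

Put $\beta=1/(3\epsilon t)$. Then $\kappa^{-1}\le\beta\le1/3$ and $(1+3\beta\epsilon)^t\le e$. We split according to whether $O$ meets $I_r$.

{\em Case 1: $O$ meets $I_r$.} Apply \eqref{eq:enter} round by round. Given $x$, the probability that $A$ is entered at all $j\in O$ is at most
$$
\frac{\kappa^{-r}}{\beta}\prod_{j\in O}\beta g_{A_j}(x_j)
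=\frac{\kappa^{-r}}{\beta}\prod_{j=1}^t\big(\one_{A_j}+\beta g_{A_j}\big)(x_j).
$$
By \eqref{eq:in}, the expectation of the right side is at most $3e\epsilon t\,\kappa^{-r}\delta^t$.

{\em Case 2: $O\subseteq I_1\cup\dots\cup I_{r-1}$.} Here $x^r\in A$ implies $x^{r-1}\in A$, that is, $A\in\cT_r$. Consider $j\in I_r$ with $f_{A_j}(x_j)=1$. On $\cF_r$, if $j$ is active and $y_j'$ lies in the hole of $A_j$ over $u_j$, then $j$ is moved and $x^r\notin A$. Given $x$, each of these events has probability $\epsilon/3$, independently of the others and of the earlier rounds. All of them must fail, and $A$ must be entered at every $j\in O$. Given $x$, this has probability at most
$$
\prod_{j\notin I_r}\big(\one_{A_j}+\beta g_{A_j}\big)(x_j)
\prod_{j\in I_r}\big(\one_{A_j}-\tfrac\epsilon3f_{A_j}\big)(x_j).
$$
This expression is nonnegative for every $x$. By Lemma~\ref{lem:local}, its expectation is at most
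$$
e\,\delta^t(1-\epsilon/6)^s\le e\,\delta^t/b\le e\,\kappa^{-r}\delta^t .
$$
Adding the two cases proves the lemma.
\end{IEEEproof}

\subsection{Completing the proof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cover}]
A standard box has density at most $\delta^t$. So $\E|\cT_1|\le\theta$, and $\Pr(\cF_1^c)\le1/\kappa$. Summing Lemma~\ref{lem:round} over the family gives
$$
\E\big[|\cT_{r+1}|\,\one_{\cG\cap\cF_r}\big]\le e(3\epsilon t+1)\kappa^{R-r-2}.
$$
By Markov's inequality, for $1\le r\le R$,
$$
\Pr\big(\cG\cap\cF_r\cap\cF_{r+1}^c\big)\le\frac{e(3\epsilon t+1)}{\kappa}
=O\Big(\frac{R^2\log\kappa}{\kappa}\Big).
$$
Together with \eqref{eq:good}, this shows that $\cG\cap\cF_{R+1}$ has positive probability for large $\kappa$. On this event $|\cT_{R+1}|\le1/\kappa$, so no standard box of the family contains $x^R$. Since $x^R\in Q$, no box with a small factor contains it either.
\end{IEEEproof}

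It follows that
\begin{align*}
\indx_2(H)&\ge\log_2(\theta\delta^{-t})\\
&=tn_0-\rdss_2(H)+(R-2)\log_2\kappa ,
\end{align*}
which completes the proof of Lemma~\ref{lem:network}.

\section{From broadcast networks to directed graphs}\label{sec:reduction}

In a graph, each message has just one receiver. To impose several demands on a message, we pass it around a cycle and mask it with a fresh bit at each step. Each masking bit can be recovered by solving one of the demands.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:reduction}]
Make $T$ copies of each receiver of $H$, and call these $L$ copies {\em tests}. A test $\tau$ inherits the pair $(i_\tau,J_\tau)$ of its receiver. The graph $G$ has a vertex $x_i$ for each message, and two vertices $m_\tau,w_\tau$ for each test. We use the same symbols for the contents of the vertices.

For each $i$, arrange $x_i$ and all $m_\tau$ with $i_\tau=i$ in a cycle. The neighborhood of a vertex on a cycle consists of its predecessor and all the vertices $w_\tau$. The neighborhood of $w_\tau$ consists of $m_\tau$ and the $x_j$ with $j\in J_\tau$.

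Given an RDSS code $\cC$ for $H$, let
$$
\cC'=\{(x,m,w):x\in\cC,\ w\in\ff_2^L,\ m_\tau=x_{i_\tau}+w_\tau\ \forall\tau\}.
$$
A vertex on the $i$th cycle computes $x_i$ from its predecessor and $w$, and then finds its own content. The vertex $w_\tau$ computes $x_{i_\tau}$ from $x_{J_\tau}$ and adds $m_\tau$. So $\cC'$ is an RDSS code of size $2^L|\cC|$. Its kernel contains all words $(0,w,w)$, whence $\nu(\cC')\le|\cC|$. This proves the first claim.

For the second, take an index code of length $\ell$ for $G$, and call its $2^\ell$ possible broadcasts {\em colors}. For $w,\sigma\in\ff_2^L$, the {\em slice} $(w,\sigma)$ is the set of inputs $(x,m,w)$ with $m_\tau=x_{i_\tau}+\sigma_\tau$ for all $\tau$. There are $2^{2L}$ slices, and each gives a coloring of the words $x\in\ff_2^n$.

Consider two inputs with the same color and the same $w$. If they agree at a vertex of a cycle, then they agree at its successor, because the successor decodes correctly. So on each cycle they agree everywhere or differ everywhere. As the symbols are bits, the two inputs have the same $\sigma$. Hence the color and $w$ determine $\sigma$, and the number of pairs (slice, color occurring in it) is at most $2^{\ell+L}$.

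Call a word $x$ {\em bad} in a slice if it has the same color there as some word confusable with it in $H$. Suppose this happens with color $\gamma$ at the receiver $(i,J)$, and let $\tau$ be any of the $T$ tests of this receiver. The two inputs agree on $x_J$ and $w_\tau$, and they take both values at $m_\tau$. So $w_\tau$ is the output of the decoder at that vertex on the data $(\gamma,\ m_\tau=0,\ x_J)$.

Thus the color, the receiver and $x$ determine $T$ bits of $w$. By the determination of $\sigma$ above, they leave at most $2^{L-T}$ possible slices. The number of pairs (slice, bad word) is therefore at most
$$
2^\ell\rho\,2^n\,2^{L-T}\le2^{\ell+L}.
$$

By averaging, in some slice the number of colors plus the number of bad words is at most $2^{\ell-L+1}$. Give each bad word of this slice a new color of its own. No two confusable words now share a color, so $\indx_2(H)\le\ell-L+1$.
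\end{IEEEproof}

\appendix[Proof of Lemma~\ref{lem:points}]

Choose the $5p$ points independently and uniformly in $B_0$. Any fixed nonempty subfamily sums to zero with probability $p^{-7}$. So the first property fails with probability at most $3(5p)^6p^{-7}$.

For fixed $h,l$ and nontrivial $\psi$, the $p$ values $\psi(c_{i,h}+a_{i,l})$ are independent uniform signs. By Hoeffding's inequality, their sum exceeds $p^{2/3}$ in absolute value with probability at most $2\exp(-p^{1/3}/2)$. There are fewer than $6p^7$ choices of $h,l,\psi$.

Both failure probabilities tend to zero as $p$ grows, so a family with both properties exists.

\end{document}
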